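\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Solitary waves within the hyperbolic
convection--reaction--diffusion equation:\\[1mm]
existence, uniqueness and sharp thresholds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

{\footnotesize {\bf Abstract.} We classify the continuous solitary waves of
elevation of a hyperbolic convection--reaction--diffusion equation. The
existence of solitons, compactons, sharp fronts and peakons, previously
observed numerically, is proved without any small parameter. For one sign of
the source, the waves exist exactly when the relaxation time does not exceed a
threshold, and for power sources they are unique. For the other sign, a peakon
always exists. We give conditions under which it is the only peakon and marks
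the lower threshold, and we show that uniqueness of solitary waves fails for
large reaction exponents.}

\section{Introduction}

A solitary wave of a dissipative evolution equation corresponds to a homoclinic
loop of an ODE which, as a rule, has no first integral. Local analysis suggests
where to look for such a loop, but the loop itself is usually located
numerically. In this way Vladimirov \cite{V} found solitons, compactons, sharp
fronts and peakons in a hyperbolic generalization of the
convection--reaction--diffusion equation, and pointed out that these results
are not rigorous. Our aim is to prove that the waves exist, to find the
relaxation times for which they occur, and to count them. In section 2 we
introduce the equation, reduce it to a pair of first order ODEs and list the
results. In section 3 we find all the homoclinic loops. Section 4 determines the
edges of the corresponding waves. In section 5 we settle the uniqueness question
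for a range of power sources, and section 6 compares the results with the
observations of \cite{V}.

\section{Statement of the problem}

We study the equation
\begin{equation}\label{GBE}
\alpha u_{tt}+u_t+uu_x-\varkappa(u^nu_x)_x=f(u),\qquad
f(u)=(u-b)(u-a)^m\psi(u).
\end{equation}
Here $\varkappa,m,n$ are positive real numbers, $\alpha\ge0$ is the relaxation
time, $0<a<b$, $\psi\in C^1[a,\infty)$ and $\inf|\psi|>0$. The constants $a,b$
are the $U_0,U_1$ of \cite{V}, where all computations concern $\psi=\pm1$.

Exact solutions of equations of this type are given in \cite{VK}. The case
$\alpha=0$, $a=0$ is studied by local analysis and simulation in \cite{VM1}, and
stability is discussed in \cite{VM2}. For parabolic equations with linear
diffusion, homoclinic waves are constructed rigorously in \cite{AP,IS}. For
hyperbolic models there are theorems on wavefronts \cite{GK2} and on periodic
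waves of small amplitude \cite{AMP}. When $m=n=1$ and $\psi$ is constant, the
reduced equation belongs to the cubic Li\'enard family studied in \cite{DR}.
Our tools are classical: the first order reduction \cite{GK1}, rotated vector
fields \cite{Duff}, reflection of Li\'enard orbits (see \cite{Coppel}), and
Melnikov's integral \cite{GH}. We derive each in the form needed.

Let $u=U(\xi)$, $\xi=x-Vt$. Put
\[
D(u)=\varkappa u^n,\qquad \sigma=\alpha V^2=D(s),\qquad \Delta=D-\sigma,
\qquad g=\Delta f,\qquad X=u-a.
\]
We call $s\ge0$ the \emph{sonic level}; it is the $U_*$ of \cite{V}. Let
$Q,F,G$ be the primitives of $\Delta,f,g$ which vanish at $a$. A \emph{solitary
wave} is a continuous function $U\ge a$ such that $U(\pm\infty)=a$, the set
$I=\{U>a\}$ is a nonempty interval, and (\ref{GBE}) holds in the sense of
distributions:
\begin{equation}\label{weak}
\big(Q(U)\big)''-\tfrac12\big((U-V)^2\big)'+f(U)=0.
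\end{equation}
Waves which differ by a shift are identified. A \emph{peakon} is a solitary
wave with a corner at its crest. The main results are as follows.

\begin{enumerate}
\item For $\psi>0$, solitary waves exist if and only if
$0\le\alpha\le\alpha_*$ (Theorem~\ref{T1}). If $\psi$ is constant and $n\ge1$,
then for every $m>0$ and every such $\alpha$ there is exactly one wave
(Theorem~\ref{T3}).
\item For $\psi<0$, a peakon exists for all $m,n$ (Theorem~\ref{T1}). If
$1\le n\le2$ and $X^m|\psi|$ is nondecreasing, there is only one peakon, and
solitary waves exist if and only if $\alpha\ge\alpha^*$ (Theorem~\ref{T2}).
\item For constant $\psi<0$, $n=1$ and $m\le1$, the wave is unique and the
peakon occurs at $\alpha=\alpha^*$ (Theorem~\ref{T4}). Both assertions can fail
for large $m$ (Proposition~\ref{P3}).
\end{enumerate}
The difficulty is that a change of $V$ also moves the sonic level. For fixed
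$\alpha>0$ the vector field therefore does not rotate monotonically with $V$.
Below, each statement is placed after the argument which proves it.

Put $P=(Q(U))'$. By (\ref{weak}), $P-\frac12(U-V)^2$ has the bounded continuous
derivative $-f(U)$. Hence $P$ is uniformly continuous, and $P(\pm\infty)=0$
because $Q(U)$ has limits at infinity. Wherever $U=a$ or $U=s$, the function
$Q(U)$ has a local extremum, so $P=0$. At all other points $U$ is of class $C^2$
and
\begin{equation}\label{sys}
\Delta(U)U'=P,\qquad P'=(U-V)U'-f(U).
\end{equation}
In particular,
\begin{equation}\label{crit}
U''=-g(U)/\Delta(U)^2\quad\mbox{at the critical points with }U\ne a,s.
\end{equation}
On an arc where $P\ne0$, the function $p=|P|$ of the variable $u=U$ satisfies
\begin{equation}\label{pm}
p'=\pm(u-V)-g(u)/p,
\end{equation}
where $\pm$ is the sign of $P$. Solutions of these two equations are denoted by
$p_\pm$. We shall often use two facts.

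(C) The usual comparison of sub- and supersolutions applies to (\ref{pm}). It
also applies with zero initial values when the right side decreases in $p$, that
is, forward in $u$ where $g<0$ and backward where $g>0$.

(E) If positive solutions $p_+$ and $p_-$ both tend to zero as $u$ approaches a
point $c$ from the same side, then $\int_c^ug<0$ for $u$ near $c$ on that side.
Indeed,
\begin{equation}\label{energy}
\tfrac12p_\pm(u)^2=\pm\int_c^u(z-V)p_\pm\,dz-\int_c^ug\,dz,
\end{equation}
and the first term on the right is negative for one of the signs.

\section{Homoclinic bifurcation in the system (\ref{sys})}

{\it From waves to loops.} Let $U$ be a solitary wave. The function $g$ has a
constant sign on some interval $(a,a+\eta)$. By (\ref{crit}), the critical
points of $U$ with values there are all strict maxima or all strict minima. So
$P\neq0$ near both ends of $I$. Following $U$ from these ends to the nearest
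zeros of $P$, we get positive solutions $p_\pm$ on intervals $(a,M_\pm)$,
vanishing at the endpoints.

By (E), $g<0$ near $a$. Thus either $\psi>0$ and $s\le a$, or $\psi<0$ and
$s>a$. In the second case $M_\pm\le s$. A positive solution cannot fall to zero
where $g<0$, so $s\le b$ would give $M_\pm=s$, contrary to (E). Hence $s$ is
\emph{admissible}, meaning that
\[
\psi>0,\quad 0\le s\le a,\qquad\mbox{or}\qquad \psi<0,\quad s>b.
\]
Put $\ell=\infty$ in the first case and $\ell=s$ in the second. Then
\[
g=(u-b)w,\qquad w=|\Delta|X^m|\psi|>0\quad\mbox{on }(a,\ell).
\]
We have $M_\pm>b$, since the regular stationary point $(b,0)$ of (\ref{sys}) is
not reached at finite $\xi$.

Let $M=\max U=U(\xi_0)$. Critical points above $\ell$ are strict minima, so
$M\le\ell$. Critical points with values in $(b,\ell)$ are strict maxima, and $U$
is not constant on any interval where $U>b$. Therefore $\xi_0$ is the only zero
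of $P$ in its component of $\{U>b\}$: between two zeros there would be a local
minimum with value in $(b,\ell)$. Suppose that $P$ has another zero in $I$. The
arc from $\xi_0$ to the nearest such zero gives a solution $\tilde p$ on
$(c,M)$, with $a<c\le b$ and $\tilde p(c)=0$. Let $p$ be the one of $p_\pm$
which solves the same equation. Then $p(c)>0$ and
$(p-\tilde p)'=g(p-\tilde p)/(p\tilde p)$. So $p-\tilde p$ is positive, and it
increases for $u>b$. This contradicts $p(M_\pm)=0$, as $M_\pm\le M$. Thus
$M_+=M_-=M$.

We call a pair $p_\pm$, positive on $(a,M)$ and vanishing at $a$ and at
$M\in(b,\ell]$, a \emph{loop}. Conversely, given a loop, define the two sides of
$U$ by $U'=\pm p_\pm(U)/\Delta(U)$, and continue $U$ by the constant $a$ if this
value is reached. If $M<\ell$, then $p_\pm^2\sim2g(M)(M-u)$ at $M$, and the two
sides meet in a smooth crest. If $M=s$, let $\lambda_\pm$ be the positive root
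of $\lambda^2\pm(s-V)\lambda=|g'(s)|$. Backward comparison with multiples of
$s-u$ gives $p_\pm/(s-u)\to\lambda_\pm$. The sides then meet with the finite
nonzero slopes $\mp\lambda_\pm/D'(s)$, forming a peakon. In both cases $P$ is
continuous and (\ref{sys}) holds off at most three points, so (\ref{weak})
holds.

\medskip

{\it The two branches.} We now treat $V$ and an admissible $s$ as independent
parameters. As $\eta\downarrow0$, the solutions of (\ref{pm}) with $p(a)=\eta$
decrease. On $[a,b]$ they lie below the supersolution $\eta+C\sqrt X$. Their
limit is positive on $(a,b)$, because $p'\ge1$ for small $p$ on each compact
part of this interval. This gives solutions $p_\pm$ with $p_\pm(a)=0$, unique by
(C). Let $(a,M_\pm)$, $b\le M_\pm\le\ell$, be their maximal intervals of
positivity. We have $M_-<\infty$, since $p_-'\le V-u$ for $u>b$. Put
\[
N_\pm=M_\pm+p_\pm(M_\pm),
\]
with $N_+=\infty$ if $M_+=\infty$. The second term vanishes unless
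$M_\pm=\ell$, and (E) excludes $N_+=N_-=b$. Hence the branches form a loop if
and only if $N_+=N_-\le\ell$.

The maps $N_\pm$ are continuous in $(V,s)$ with values in $[b,\infty]$. To see
this, fix the sign and mark nearby parameters by a tilde. On $(a,b)$, the
function $d=|p-\tilde p|$ satisfies $d'\le|V-\tilde V|+\|g-\tilde g\|/d$ where
it is positive, the norm being that of $C[a,b]$. So
\[
|p-\tilde p|\le|V-\tilde V|X+(2X\|g-\tilde g\|)^{1/2}.
\]
By continuous dependence, $\tilde p\to p$ on compact parts of $[a,M)$, and
$\liminf\tilde M\ge M$. This settles the case $M=\infty$. It also settles the
case $M=s$, because $(\tilde p^2)'$ is uniformly bounded.

Let $M<\ell$, and suppose that $\tilde M>u_1>M$ along a sequence, with $u_1$
close to $M$. Then $\tilde p(M)\to0$, and $\tilde p'\le\pm(u-\tilde V)$ on
$(M,u_1)$. If $M>b$, we get $\tilde p\le o(1)+C(u-M)$, whereas $g\ge c>0$. If
$M=b$, then necessarily $\pm(b-V)\le0$, so $\tilde p\le o(1)+(u-b)^2/2$, whereas
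$g\ge c(u-b)$. In either case, integrating
$(\tilde p^2/2)'=\pm(u-\tilde V)\tilde p-\tilde g$ gives $\tilde p(u_1)^2<0$,
which is absurd. Continuity is proved.

Now fix $s$ and let $V<\tilde V$. By (C), $p_+>\tilde p_+$ on $(a,\tilde M_+)$,
and by (\ref{pm}) the difference increases for $u>b$. So $N_+$ is nonincreasing
in $V$, strictly while $b<N_+<\infty$. Likewise $N_-$ is nondecreasing. With
$R=p_++p_-$, formula (\ref{energy}) gives
\begin{equation}\label{diff}
p_+^2-p_-^2=2\int_a^u(z-V)R\,dz.
\end{equation}
Hence $N_+\ge N_-$ for $V=a$, and $N_+\le N_-$ whenever $V\ge M_+$. The latter
holds for large $V$, since then $p_+(b)^2\le-2G(b)$ and $p_+'\le u-V$ for $u>b$.

Thus $N_+=N_-$ for exactly one velocity $V=h(s)$. Denote the common value by
$N(s)$. Since $N_+-N_-$ changes sign at $h(s)$, both $h$ and $N$ are
continuous. Monotonicity also gives
\begin{equation}\label{max}
N(s)\le\max\{N_+(V,s),N_-(V,s)\}\quad\mbox{for every }V.
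\end{equation}

For a loop, (\ref{diff}) says that $V$ is the centroid of $R$:
\begin{equation}\label{centroid}
\int_a^M(u-V)R\,du=0.
\end{equation}
Since $R'=-g(1/p_++1/p_-)$, the function $R$ increases on $(a,b)$ and decreases
on $(b,M)$. This gives the bounds in the following summary.

\begin{proposition}\label{P1}
Solitary waves correspond one-to-one to the admissible $s$ with $N(s)\le\ell$.
The wave with sonic level $s$ has height $M=N(s)$ and velocity $V=h(s)$, and it
solves (\ref{GBE}) with
\[
\alpha=\alpha(s):=\varkappa s^n/h(s)^2.
\]
It has a single hump, and $(a+b)/2<V<(b+M)/2$. It is a peakon if $N(s)=s$, and
has a smooth crest otherwise.
\end{proposition}

{\it Reflection.} For a loop and a point $c\in(a,M)$, put $p^r(y)=p_\pm(c+y)$
and $p^l(y)=p_\pm(c-y)$, where $0\le y<\min(c-a,M-c)$. These functions agree at
$y=0$, and
\[
\frac{dp^r}{dy}=\pm y\pm(c-V)-\frac{g(c+y)}{p^r},\qquad
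\frac{dp^l}{dy}=\pm y\mp(c-V)+\frac{g(c-y)}{p^l}.
\]
Take $c=b$. If $w(b+y)\ge w(b-y)$, choose the sign with $\pm(b-V)\le0$. Then
$p^r\le p^l$, so $p^l$ cannot vanish before $p^r$. The opposite inequality is
treated with the opposite sign. Thus, with $y$ in the above range,
\begin{equation}\label{refl}
\begin{array}{l}
w(b+y)\ge w(b-y)\ \mbox{ for all }y\quad\Longrightarrow\quad M\le2b-a,\\[1mm]
w(b+y)\le w(b-y)\ \mbox{ for all }y\quad\Longrightarrow\quad M\ge2b-a.
\end{array}
\end{equation}
Next let $w$ be strictly increasing, and suppose that $V\ge b$. With $c=V$ we
have $g(V+y)+g(V-y)>0$, so $p^r<p^l$ for both signs when $y>0$. This contradicts
(\ref{centroid}). Hence
\begin{equation}\label{Vb}
w\mbox{ strictly increasing}\quad\Longrightarrow\quad V<b.
\end{equation}

{\it The range of $\alpha$.} For $\psi>0$, every $s\in[0,a]$ gives a wave. The
function $\alpha(s)$ is continuous and $\alpha(0)=0$, so its range is an
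interval $[0,\alpha_*]$.

Let $\psi<0$. If $s$ is close to $b$, then
$w'/w=-D'/(\sigma-D)+m/X+\psi'/\psi$ is negative on $[2b-s,s)$. By
(\ref{refl}), a loop would have $M\ge2b-a>s$, which is impossible. So $N(s)>s$.

To treat large $s$, take $V=b$ and $u_1\in(b,s]$. If one of the branches reaches
$u_1$, its maximum $\bar p$ over $[a,u_1]$ satisfies
$\bar p^2\le C\bar p+2\max|G|$ and $G(u_1)\le C\bar p$, by (\ref{energy}).
Together with (\ref{max}), this shows that
\begin{equation}\label{test}
G(u_1)>C\Big(1+\max_{[a,u_1]}|G|^{1/2}\Big)\quad\Longrightarrow\quad N(s)<u_1,
\end{equation}
where $C$ depends only on an upper bound for $u_1-a$. Fix $u_1$ with
$F(u_1)<0$. As $s\to\infty$, $G/\sigma\to-F$ uniformly on $[a,u_1]$, so
(\ref{test}) applies. Hence $N(s)<u_1<s$ for large $s$. Moreover $h(s)<u_1$, so
$\alpha(s)\to\infty$. It follows that $N(s)=s$ has a root, and that $\alpha(s)$
has a positive minimum on the closed set $\{s>b:N(s)\le s\}$. We have proved the
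following.

\begin{theorem}\label{T1}
Let $m,n>0$ be arbitrary.
\begin{enumerate}
\item If $\psi>0$, there is a number $\alpha_*$, with
$0<\alpha_*<4\varkappa a^n/(a+b)^2$, such that (\ref{GBE}) has a solitary wave
if and only if $0\le\alpha\le\alpha_*$. None of these waves is a peakon.
\item If $\psi<0$, then (\ref{GBE}) has no solitary wave for small $\alpha$, a
peakon for at least one $\alpha$, and a solitary wave with a smooth crest for
every large $\alpha$.
\end{enumerate}
\end{theorem}

{\it The number of peakons.} Let $\psi<0$ and $1\le n\le2$, and let
$\phi=X^m|\psi|$ be nondecreasing. Put $\mu=(\sigma-D(b))^{1/2}$, which
increases with $s$. The substitution $u=b+\mu y$, $V=b+\mu\hat V$,
$p=\mu^2\hat p$ turns (\ref{pm}) into
\[
\frac{d\hat p}{dy}=\pm(y-\hat V)-\frac{\hat g_\mu(y)}{\hat p},\qquad
\hat g_\mu(y)=y\,E_\mu(y)\,\phi(b+\mu y),
\]
where $E_\mu(y)=1-\mu^{-2}(D(b+\mu y)-D(b))$. We have
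\[
\frac{\partial E_\mu}{\partial\mu}
=\frac{y}{\mu^2}\left[2\,\frac{D(u)-D(b)}{u-b}-D'(u)\right].
\]
The bracket is positive. For $u<b$ this follows from the convexity of $D$. For
$u>b$ and $n>1$, the difference quotient exceeds
$\varkappa u^{n-1}\ge D'(u)/2$, and the case $n=1$ is evident. Consequently
$\hat g_\mu(y)$ is nondecreasing in $\mu$ between its outer zeros. These zeros,
$(a-b)/\mu$ and $(s-b)/\mu$, both increase strictly with $\mu$.

Suppose that $s_1$ carries a loop, and let $s_2>s_1$. Keep the same $\hat V$.
The rescaled branches for $s_2$ start later than those for $s_1$, and they are
subsolutions of the equations for $s_1$. By (C) they vanish no later, hence
strictly before their own sonic level. By (\ref{max}), $N(s_2)<s_2$. So $N(s)=s$
has a single root $s_p$, and the loops correspond to $s\ge s_p$. With
$\alpha^*=\min_{s\ge s_p}\alpha(s)$ we obtain the next statement.

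\begin{theorem}\label{T2}
Let $\psi<0$ and $1\le n\le2$, and let $(u-a)^m|\psi|$ be nondecreasing. Exactly
one pair $(\alpha,V)$ admits a peakon, and this peakon is unique. Solitary waves
exist if and only if $\alpha\ge\alpha^*$, where $\alpha^*>0$.
\end{theorem}

\section{Study of the stationary point $(a,0)$}

Near $u=a$ we have $-g\asymp X^q$, where $q=m$ if $s\ne a$ and $q=m+1$ if $s=a$.
Here $\asymp$ means that the ratio lies between two positive constants. The
equations (\ref{pm}) read
\[
p_-'=(V-u)+|g|/p_-,\qquad p_+'+(V-u)=|g|/p_+,
\]
and $V>a$. Put
\[
\beta_-=\min\Big(1,\frac{q+1}2\Big),\qquad
\beta_+=\max\Big(q,\frac{q+1}2\Big).
\]
Then $\beta_--1=\min(0,q-\beta_-)$ and $q-\beta_+=\min(0,\beta_+-1)$. So, near
$a$, the function $CX^{\beta_\pm}$ is a supersolution for large $C$ and a
subsolution for small $C$. By (C),
\begin{equation}\label{edge}
p_\pm\asymp X^{\beta_\pm}.
\end{equation}
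If $s=a$, then $|g|/p_-\to0$, and therefore $p_-\sim(V-a)X$.

The front (the right side of the wave) is described by $p_-$ when $\psi>0$ and
by $p_+$ when $\psi<0$. Integrating $|U'|=p_\pm/|\Delta|$, we get the following
classification, in which $d$ is the distance to a finite endpoint of $I$.

\begin{proposition}\label{P2}
Let $U$ be a solitary wave with sonic level $s$.
\begin{enumerate}
\item Let $s\ne a$. If $m<1$, the wave is a compacton, with
$U-a\asymp d^{2/(1-m)}$ at both edges. If $m\ge1$, then $U>a$ everywhere. For
$m=1$ both sides decay exponentially. For $m>1$ one side decays exponentially
and the other like $|\xi|^{-1/(m-1)}$; the latter is the rear if $\psi>0$ and
the front if $\psi<0$.
\item Let $s=a$. The front reaches the level $a$ at a finite point, with the
nonzero slope $-(V-a)/D'(a)$. The rear ends at a finite point, with
$U-a\asymp d^{1/(1-m)}$, if $m<1$. It decays exponentially if $m=1$, and like
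$|\xi|^{-1/(m-1)}$ if $m>1$.
\end{enumerate}
\end{proposition}

\section{Uniqueness of the wave velocity}

By Proposition~\ref{P1}, uniqueness for a given $\alpha$ amounts to the
injectivity of $\alpha(s)$. In this section $\psi$ is constant. Rescaling $u$
and $x$ by the same factor changes only the constants $a,b,\varkappa,\psi$, so
we may assume that $b-a=1$. Put $\varepsilon=1/(m+1)$, so that
\[
F=\psi X^{m+1}(X-1-\varepsilon)/(m+2).
\]

{\it The derivative of $\alpha$.} Consider a loop with $s\ne a$ and $M<\ell$.
The difference $d=\tilde p_\pm-p_\pm$ between the branches for
$(\tilde V,\tilde\sigma)$ and for $(V,\sigma)$ satisfies
\[
d(u)=\int_a^u\Big[\mp(\tilde V-V)
+(\tilde\sigma-\sigma)\frac{f}{\tilde p_\pm}\Big](z)\,
\exp\Big(\int_z^u\frac{g}{p_\pm\tilde p_\pm}\Big)dz,\qquad a<u<b.
\]
The exponential does not exceed 1. The functions $f/\tilde p_\pm$ are uniformly
integrable near $a$, since
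$|f|/\tilde p_\pm\le C|\tilde g|/\tilde p_\pm
=C(\tilde p_\pm'\mp(z-\tilde V))$. So $p_\pm(u)$ is of class $C^1$ in
$(V,\sigma)$. Introduce the weights
\[
\rho_\pm(u)=\exp\Big(\pm\int_u^M\frac{z-V}{p_\pm}\,dz\Big),\qquad
(\rho_\pm p_\pm)'=-g\rho_\pm/p_\pm .
\]
The first variation of $p_\pm$ is then given by
\[
\rho_\pm p_\pm\,\delta p_\pm
=\int_a^u\rho_\pm(\mp p_\pm\,\delta V+f\,\delta\sigma)\,dz,
\]
and the variational equation extends this formula to all $u<M$.

Near $(M,0)$ the branches are orbits of the $C^1$ systems $\dot u=p$,
$\dot p=\pm(u-V)p-g$, which cross the axis $p=0$ transversally. Hence $M_\pm$
are of class $C^1$, and $g(M)\,\delta M_\pm=\lim_{u\to M}p_\pm\,\delta p_\pm$.
Put
\[
\nu=\rho_+-\rho_-,\qquad Y=\rho_+p_++\rho_-p_-,\qquad J=\int Y>0.
\]
Here and below, integrals without limits are taken in $u$ over $(a,M)$. The
implicit function theorem, applied to $M_+=M_-$, gives
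$J\,dV/d\sigma=\int\nu f$. Since $\alpha=\sigma/V^2$,
\begin{equation}\label{B}
\frac{d\alpha}{d\sigma}=\frac{B}{JV^3},\qquad B=VJ-2\sigma\int\nu f.
\end{equation}

The weight $\nu$ can change sign. The main step is to pass to the positive
weight $\omega=\rho_+/p_++\rho_-/p_-$, by means of
\[
\nu'=-(u-V)\omega,\qquad Y'=-g\omega,\qquad \nu(M)=Y(M)=0.
\]
The products $\rho_\pm p_\pm$ increase on $(a,b)$, so $Y$ has a finite limit
$Y(a)\ge0$, and $\rho_\pm\le C/p_\pm$. By (\ref{edge}), $\nu F$ and $\nu G$ tend
to zero at $a$. Integration by parts gives, for every constant $c$,
\begin{equation}\label{parts}
\int\nu f=\int(u-V)F\omega,\qquad J=\int(u-c)g\omega+(c-a)Y(a).
\end{equation}
We now use the freedom in $c$ to make the integrand of $B$ nonnegative.

\medskip

{\it The case $\psi>0$, $n\ge1$.} Let $0<s<a$. The function
$w=\psi\Delta X^m$ is strictly increasing. By (\ref{refl}), (\ref{Vb}) and
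Proposition~\ref{P1},
\[
M\le b+1,\qquad 0<b-V<\tfrac12 .
\]
Put
\[
\Omega(u)=\frac{2\sigma X}{(m+2)V\Delta(u)},\qquad y=u-b,
\]
and take $c=b+\varepsilon\Omega(b)$ in (\ref{parts}). Then
$B\ge V\int\Theta w\omega$, where
\[
\Theta=y^2-\varepsilon\Omega(b)y-\Omega(u)(y+b-V)(y-\varepsilon).
\]
We claim that $\Theta>0$ for $y\ne0$.

By convexity, $\Delta\ge n\sigma X/s$, and so
\[
0<\Omega\le\bar\Omega:=\frac{2a}{n(m+2)V}<\frac a{nV}.
\]
The function $u^{n-1}\Omega$ is nondecreasing, being a positive multiple of
\[
\frac{u-a}{u-s}\cdot\frac{1-s/u}{1-(s/u)^n}.
\]
Therefore, for $a<u_1<u_2$,
\[
\Omega(u_1)-\Omega(u_2)\le\bar\Omega\big(1-(u_1/u_2)^{n-1}\big)
\le(n-1)\bar\Omega\ln(u_2/u_1).
\]
By the concavity of the logarithm and $b-a=1$, it follows that
\[
\frac{\Omega(u)-\Omega(b)}{y}\ge-(n-1)\bar\Omega\ln\frac ba .
\]

If $y\le\varepsilon$, the term of $\Theta$ containing $b-V$ is nonnegative.
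Dropping it, we get
\[
\frac{\Theta}{y^2}\ge1-\Omega(u)+\varepsilon\frac{\Omega(u)-\Omega(b)}y
>1-\frac1n\Big(\frac aV+(n-1)\frac aV\ln\frac ba\Big)>0.
\]
The last step uses $a<V$, $V>b/2$ and $2(a/b)\ln(b/a)\le2/e<1$.

If $\varepsilon<y\le1$, then
$y-\varepsilon\le(1-\varepsilon)y=m\varepsilon y\le my^2$. Hence
\[
\Theta\ge y^2-\bar\Omega\Big(y^2+\frac{y-\varepsilon}2\Big)
\ge y^2\Big(1-\frac{m+2}2\,\bar\Omega\Big)=y^2\Big(1-\frac a{nV}\Big)>0.
\]

Thus $B>0$, and the continuous function $\alpha(s)$ is strictly increasing on
$[0,a]$. In particular $\alpha_*=\alpha(a)$, and we arrive at the following
result.

\begin{theorem}\label{T3}
Let $\psi$ be a positive constant, $n\ge1$ and $m>0$. Equation (\ref{GBE}) has
exactly one solitary wave for each $\alpha\in[0,\alpha_*]$, and none for
$\alpha>\alpha_*$. The velocity and the threshold satisfy
\[
\frac{a+b}2<V<b,\qquad
\frac{\varkappa a^n}{b^2}<\alpha_*<\frac{4\varkappa a^n}{(a+b)^2}.
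\]
The wave is of type 1 in Proposition~\ref{P2} for $\alpha<\alpha_*$, and of
type 2, with a corner at the front, for $\alpha=\alpha_*$.
\end{theorem}

{\it The case $\psi<0$, $n=1$, $m\le1$.} Let $s>s_p$, and put $r=s-a$, $v=V-a$,
$\Lambda=\varkappa|\psi|$. Then
\begin{equation}\label{gn1}
g=(r-X)k,\qquad k=\Lambda X^m(X-1),\qquad K:=\int_a^uk=-\varkappa F.
\end{equation}
We have $r\ge2$. Otherwise
\[
\frac{w(b+y)}{w(b-y)}=\frac{r-1-y}{r-1+y}\Big(\frac{1+y}{1-y}\Big)^m<1
\qquad(0<y<r-1),
\]
and (\ref{refl}) would give $M\ge b+1>s$. Also $Y(a)=0$, because (\ref{edge})
gives $(\ln\rho_\pm p_\pm)'=|g|/p_\pm^2\asymp1/X$. As $v<r$, we have
$V/s\ge v/r$, and (\ref{B}), (\ref{parts}) yield
\begin{equation}\label{B2}
\frac B{2s}\ge\frac v{2r}J+\int(X-v)K\omega .
\end{equation}

Suppose first that $v\ge1+\varepsilon$. Taking $c=b$ in (\ref{parts}), we write
the right side of (\ref{B2}) as the integral of $\omega$ times
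\[
\frac v{2r}(X-1)g+(X-v)K.
\]
The first term is positive for $X\ne1$. The second is negative only for
$1+\varepsilon<X<v$. There $K\le\int_b^uk\le\frac12(X-1)k$ and
$v(r-X)/r>v-X$, so the sum is positive. Hence $B>0$.

For $v<1+\varepsilon$ we need one more identity. The function
$Z=\rho_+p_+^2-\rho_-p_-^2$ vanishes at $a$ and $M$, and $Z'=(u-V)Y-2g\nu$.
Integrating by parts as before, we get
$\frac12\int(u-V)^2g\omega=2\int(u-V)G\omega$. Combined with
$J=\int(u-V)g\omega$, this gives
\[
vJ=\int(X-v)(Xg-4G)\,\omega .
\]
So, for every $\gamma\le1/(2r)$, inequality (\ref{B2}) implies
\[
\frac B{2s}\ge\int(X-v)\big[K+\gamma(Xg-4G)\big]\omega
=\Lambda\int(X-v)X^{m+1}H_\gamma(X)\,\omega,
\]
where
\[
H_\gamma(X)=\frac{X-1-\varepsilon}{m+2}+\gamma\Big[\frac{1-m}{m+3}X^2
-\frac{2-m}{m+2}(r+1)X+\frac{3-m}{m+1}\,r\Big].
\]
We have $H_0(v)<0$. For $\gamma_0=1/((3-m)r)\le1/(2r)$,
\[
H_{\gamma_0}(X)=\gamma_0X\Big[\frac{1-m}{m+3}X+\frac{r-2+m}{m+2}\Big]>0
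\qquad(X>0).
\]
Choose $\gamma\in(0,\gamma_0)$ with $H_\gamma(v)=0$. The function $H_\gamma$ is
convex and $H_\gamma(0)<0$, so $(X-v)H_\gamma(X)>0$ for $X\ne v$. Again $B>0$.
Thus $\alpha(s)$ is strictly increasing on $[s_p,\infty)$, and
$\alpha^*=\alpha(s_p)$.

For $m=1$ the peakon is elementary. In the original units, take $V=b$,
$s=2b-a$ and $U=a+2(b-a)e^{\lambda\xi}$. Then (\ref{sys}) reduces to
$2\varkappa\lambda^2-\lambda+\psi=0$. This equation has one root of each sign,
and the two exponentials meet at the sonic level, where $P=0$. By
Theorem~\ref{T2} there is no other peakon. We summarize.

\begin{theorem}\label{T4}
Let $\psi$ be a negative constant, $n=1$ and $0<m\le1$. Equation (\ref{GBE}) has
exactly one solitary wave for each $\alpha\ge\alpha^*$, and none for
$\alpha<\alpha^*$. The wave is a peakon if and only if $\alpha=\alpha^*$. It has
compact support if and only if $m<1$. For $m=1$,
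\[
\alpha^*=\frac{\varkappa(2b-a)}{b^2},
\]
and the peakon has velocity $b$ and profile
\[
U=a+2(b-a)\exp\frac{\xi-|\xi|\sqrt{1-8\varkappa\psi}}{4\varkappa}.
\]
\end{theorem}

{\it Large $m$.} Some restriction on $m$ is needed in Theorem~\ref{T4}. Keep
$n=1$, $\psi<0$ and $b-a=1$, fix $a$, and take $\Lambda=m^5$ in (\ref{gn1}).
Below, $c$ and $C$ are positive constants independent of large $m$. For
$1<r\le1+3/m$ we have
\[
|G|\le Cm^2X^{m/2}\quad\mbox{on }[a,s].
\]
Indeed, for $X\le1$,
$|G|\le m^5X^{m/2}\int_0^1(3/m+1-z)(1-z)z^{m/2}dz$, while $|g|\le Cm^3$ on
$[b,s]$. For $r=1+3/m$,
\[
G(s)=\frac{m^5r^{m+2}}{(m+2)(m+3)}\Big(r-\frac{m+3}{m+1}\Big)\ge cm^2 .
\]
So (\ref{test}) applies with $u_1=s$, and $s_p<b+3/m$.

For any loop with $s\le b+1$ we have $|u-V|\le2$. Comparison with the solution
$\sqrt{-2G}$ of $p'=-g/p$ then gives
\begin{equation}\label{ham}
\big|p_\pm-\sqrt{-2G}\,\big|\le2\quad\mbox{on }[a,b].
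\end{equation}

For the peakon, (\ref{ham}) yields $\int_a^bR\le C$ and $R\le R(b)\le Cm$ on
$[b,s_p]$. Thus $\int R\le C$. Since $p_-'\ge V-u$ and $V-a>\frac12$, we also
have $R\ge X/4$ for $X\le\frac12$. By (\ref{centroid}),
\[
s_p-h(s_p)=\frac{\int(s_p-u)R}{\int R}\ge c,
\qquad\mbox{so}\qquad \limsup_{m\to\infty}h(s_p)<b.
\]

Now take $s_2=b+m^{-1/2}>s_p$. For each fixed $\eta>0$, $G\to0$ uniformly on
$[a,b-\eta]$, so $R$ stays bounded there. On $[b-1/m,b]$,
\[
-G\ge m^{9/2}\int_{1-2/m}^{1-1/m}z^m(1-z)\,dz\ge cm^{5/2},
\]
so $\int R\ge cm^{1/4}\to\infty$. By (\ref{centroid}), $h(s_2)\to b$.

Both $s_p$ and $s_2$ tend to $b$. Hence $\alpha(s_2)<\alpha(s_p)$ for large $m$.
Since $\alpha(s)\to\infty$ as $s\to\infty$, each value between these two is
attained both on $(s_p,s_2)$ and on $(s_2,\infty)$.

\begin{proposition}\label{P3}
Let $n=1$, $b=a+1$ and $\varkappa\psi=-m^5$, with $m$ sufficiently large. Then
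the peakon occurs at a value of $\alpha$ strictly larger than $\alpha^*$. For
all $\alpha$ in an open interval, (\ref{GBE}) has at least two solitary waves
with different velocities.
\end{proposition}

\section{Final remarks}

All four kinds of pattern reported in \cite{V} are thus weak solutions of
(\ref{GBE}), and the continuous solitary waves are parametrized by their sonic
level. Compactons occur exactly for $m<1$. The sufficiency of this condition was
announced without proof in \cite{VM1} for $\alpha=a=0$. One conclusion of
\cite{V} has to be corrected: the condition $m>1$ does not produce a sharp front
when $s<a$. By Proposition~\ref{P2}, such a front decays exponentially.

The thresholds agree with the computations reported in \cite{V}, where
$\varkappa=1$, $a=1$ and $b=3$. For $n=1$ and $\psi=1$, Theorem~\ref{T3} gives
$1/9<\alpha_*<1/4$, and sharp fronts were seen there near $\alpha=0.14$. For
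$m=n=1$ and $\psi=-1$, no homoclinic loop was found there, and the nearly
triangular cycle displayed has $\alpha=0.552$. This lies just below the exact
threshold $\alpha^*=5/9$ of Theorem~\ref{T4}, so no solitary wave exists at that
value.

For $\psi<0$, we have not determined the number of peakons when $n>2$, nor the
largest $m$ for which the solitary wave is unique. Discontinuous profiles,
profiles taking values below $a$, and stability are outside the scope of this
study.

\end{document}
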